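# A one-lemma proof of the representation theorem for Banach semifields of characteristic one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leichtnam proved that a commutative perfect Banach semifield of characteristic 1 is isometrically isomorphic to the semifield of continuous real functions on its spectrum. We give a short proof from the axioms. One separation lemma, proved with Zorn's lemma and the distributive axiom, yields the isometry, the compactness of the spectrum and the surjectivity. The proof needs no quotients, no Gelfand–Mazur or Hölder theorem, and none of the theorems of Hahn–Banach, Krein–Milman, Tychonoff or Stone–Weierstrass.

## 1. Known proofs and what is new

The theorem in question is the main result, Theorem 5, of [L]. A semifield of characteristic 1 is the same thing as an abelian lattice-ordered group. In that language the theorem goes back to Stone [S], and for vector lattices to Kakutani [K], M. and S. Krein [KK] and Yosida [Y]. See [AMS] for the history and for extensions to non-divisible groups, and [M] for a 2026 formalization of Kakutani's version.

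There are two standard proofs.

* **Maximal ideals.** One takes the quotient by a maximal convex sublattice subgroup and identifies it with $\mathbb R$. This is Yosida's method, and the simplest previous proof that I know. Westerbaan [W] gives a short self-contained account, following van Rooij. The proof in [L] takes the same route in the language of congruences.
* **The dual space.** One finds the characters as extreme positive functionals. This is the usual Banach lattice proof; see [AB, Theorem 4.29].

There is also a constructive approach [C, CS], which first builds a distributive lattice and a locale and then extracts points.

**What is new here is the proof.** It makes two simplifications.

1. *Characters are written down without forming a quotient.* We apply Zorn's lemma to ideals of the semilattice $(F,\vee)$ alone. No compatibility with addition is imposed, so no generated ideal has to be computed. Additivity of the resulting functional follows from the single identity (4) below.
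2. *The same lemma does the topological work.* It separates an element from an arbitrary directed set, which is no harder than separating two elements. Three choices of the directed set give the three parts of the theorem.

| Task | Maximal ideals | Dual space | This paper |
|---|---|---|---|
| Characters and isometry | Calculus of positive parts; construction of ideals and quotients; Zorn; classification of simple quotients | Hahn–Banach; Krein–Milman; extreme states preserve joins | The Lemma (Zorn and one identity) |
| Compactness | Tychonoff, or the hull–kernel topology | Banach–Alaoglu | The Lemma |
| Surjectivity | Lattice Stone–Weierstrass | Lattice Stone–Weierstrass | The Lemma and one cut-off function |

Sections 2–4 contain the whole proof. They use only Zorn's lemma and elementary topology, and no result from the references.

**Credit for ingredients.** Lattice ideals that are maximal among those omitting an element are a classical device of Birkhoff and Stone. Kaplansky [Ka] used prime lattice ideals to recover $X$ from $C(X)$, and studied lattices with translations by constants. Comparability of the translates of such ideals underlies Holland-type representations by maps of chains [AE, GH]. The argument for (2) and the cut-off function in Section 4 are standard, and the density argument is modelled on Dini's theorem.

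The statement of the Lemma is an easy consequence of the classical theorem. To my knowledge, its direct proof and the derivation of the entire representation theorem from it have not appeared before.

## 2. Definitions and statement

We write $\vee$ for the operation denoted $\oplus$ in [L]. A *commutative perfect semifield of characteristic* 1 is an abelian group $(F,+)$ with a commutative, associative, idempotent operation $\vee$ such that

$$x+(y\vee z)=(x+y)\vee(x+z), \tag{1}$$

and such that $x\mapsto nx$ is surjective for every integer $n\ge1$. As in [L], we assume $F\neq\{0\}$.

Put $x\le y$ if $x\vee y=y$. This is a partial order in which $x\vee y$ is the least upper bound of $x$ and $y$. By (1) it is invariant under translation. For $n\ge 1$,

$$nx\ge0\ \Longrightarrow\ x\ge0. \tag{2}$$

Indeed, let $s=0\vee x\vee\dots\vee(n-1)x$. If $nx\ge0$, then $x+s=x\vee\dots\vee nx\ge s$, so $x\ge0$.

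Applying (2) to $\pm x$ shows that $F$ is torsion-free. Hence $F$ is a $\mathbb Q$-vector space, and by (2) multiplication by positive rationals preserves the order.

A *unit* is an element $E$ such that every $x\in F$ satisfies $-tE\le x\le tE$ for some rational $t\ge0$. Let $r(x)$ be the infimum of these $t$. The semifield with unit is *Banach* if $r(x-y)$ is a complete metric. These are exactly the hypotheses of [L].

Taking $x\ne0$ in the definition of a unit gives $t>0$, $E\ne0$ and $2tE\ge0$. Thus $E\ge0$, and $t\mapsto tE$ is an order embedding of $\mathbb Q$. **From now on we write $t$ for $tE$ when $t\in\mathbb Q$.**

A *character* is an additive map $\phi:F\to\mathbb R$ with

$$\phi(1)=1,\qquad \phi(x\vee y)=\max(\phi(x),\phi(y)).$$

Characters are monotone and fix the rationals. They send $x\wedge y:=-((-x)\vee(-y))$ to $\min(\phi(x),\phi(y))$.

The *spectrum* $S$ is the set of characters, with the weakest topology that makes all the functions $\hat x(\phi)=\phi(x)$ continuous. We write $C(S)$ for the continuous real functions on $S$ and $\|\cdot\|$ for the supremum norm. By definition,

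$$\Theta:(F,\vee,+)\to(C(S),\max,+),\qquad x\mapsto\hat x,$$

is a homomorphism sending $E$ to the constant function $1$.

**Theorem.** *Let $F$ be a commutative perfect semifield of characteristic 1 with a unit. Then:*

* **(a)** *$S$ is nonempty, and $\|\hat x\|=r(x)$ for all $x\in F$;*
* **(b)** *$S$ is compact and Hausdorff;*
* **(c)** *$\Theta(F)$ is dense in $C(S)$.*

*If $F$ is Banach, then $\Theta$ is an isometric isomorphism of $F$ onto $C(S)$.*

## 3. The lemma

A set $D\subseteq F$ is *directed* if it is nonempty and any two of its elements have an upper bound in $D$.

**Lemma.** *Let $D\subseteq F$ be directed and let $c\in F$. Suppose that for every $\phi\in S$ there is $d\in D$ with $\phi(c)<\phi(d)$. Then $c\le d$ for some $d\in D$.*

**Proof.** Assume that $c$ lies below no element of $D$. We construct a character $\phi$ with $\phi(d)\le\phi(c)$ for all $d\in D$.

Call $J\subseteq F$ an *ideal* if

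$$x\vee y\in J\iff x\in J\text{ and }y\in J.$$

Ideals are closed downwards, and the union of a chain of ideals is an ideal. By (1), each translate $J_u=\{x:x+u\in J\}$ of an ideal is an ideal. The elements lying below some member of $D$ form an ideal that omits $c$. By Zorn's lemma, it is contained in an ideal $I$ that is maximal among the ideals omitting $c$.

Define

$$T_x=\{t\in\mathbb Q:x-t\in I\},\qquad h(x)=\inf T_x .$$

The set $T_x$ is closed upwards in $\mathbb Q$. For a fixed $d\in D$, the definition of a unit gives $x-t\le d$ for large $t$, and $x-t\ge c$ for large $-t$. So $T_x$ is neither empty nor all of $\mathbb Q$, and $h(x)$ is real. We have $T_{x\vee y}=T_x\cap T_y$, $\;T_{x+t}=T_x+t$, $\;0\in T_d$ and $0\notin T_c$. Therefore, for $t\in\mathbb Q$ and $d\in D$,

$$h(x\vee y)=\max(h(x),h(y)),\qquad h(x+t)=h(x)+t,\qquad h(d)\le0\le h(c). \tag{3}$$

In particular $h$ is monotone. It remains only to show that $\phi=h-h(0)$ is additive.

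Fix $a\in F$ and $t\in\mathbb Q$, and put $m=a\vee t$. By (1), every $x\in F$ satisfies

$$x=(x+a-m)\vee(x+t-m). \tag{4}$$

Hence $I=I_{a-m}\cap I_{t-m}$. One of these two ideals omits $c$, and by maximality it equals $I$. If $I_u=I$, then $h(y+u)=h(y)$ for all $y$. Taking $y=x+m$, we find that either

$$h(x+a)=h(x+m)\ge h(x+t)\quad\text{for all }x,$$

or

$$h(x+t)=h(x+m)\ge h(x+a)\quad\text{for all }x.$$

So the function $x\mapsto h(x+a)-h(x)$ is everywhere $\ge t$ or everywhere $\le t$. Since $t$ was arbitrary, no rational lies strictly between two of its values. It is therefore constant:

$$h(x+a)-h(x)=h(a)-h(0).$$

This says that $\phi$ is additive. By (3), $\phi$ is a character with $\phi(d)\le\phi(c)$ for all $d\in D$. ∎

## 4. Proof of the theorem

**(a) Isometry.** If $S$ were empty, the Lemma with $D=\{0\}$ and $c=1$ would give $1\le0$. So $S$ is nonempty.

Characters are monotone and fix the rationals, so $\|\hat x\|\le r(x)$. Conversely, let $t>\|\hat x\|$ be rational. The Lemma with $D=\{t\}$ and $c=\pm x$ gives $-t\le x\le t$. Hence $r(x)\le\|\hat x\|$.

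**(b) Compactness.** The functions $\hat x$ separate points, so $S$ is Hausdorff. Put $U_x=\{\phi\in S:\phi(x)>0\}$. The open sets $U_{x-t}$ and $U_{t-x}$, for $x\in F$ and $t\in\mathbb Q$, generate the topology. Moreover,

$$U_x\cap U_y=U_{x\wedge y},\qquad U_x\cup U_y=U_{x\vee y}.$$

Thus the sets $U_x$ form a basis.

Given an open cover of $S$, let

$$D=\{x\in F: U_x\text{ is covered by finitely many members of the cover}\}.$$

This set contains $0$ and is closed under $\vee$, so it is directed. For $\phi\in S$, choose $z$ such that $U_z$ contains $\phi$ and lies in a member of the cover. For a large integer $n$ we have $\phi(nz)>1$, and $nz\in D$ because $U_{nz}=U_z$. The Lemma with $c=1$ gives $d\in D$ with $d\ge1$. Then $U_d=S$, so the cover has a finite subcover.

**(c) Density.** For $f\in C(S)$ put $L_f=\{x\in F:\hat x\le f\}$. By (b), $f$ has a rational lower bound $b$. The set $L_f$ contains $b$ and is closed under $\vee$. We claim that

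$$\sup_{x\in L_f}\phi(x)=f(\phi)\qquad\text{for every }\phi\in S. \tag{5}$$

Given a rational $t<f(\phi)$, choose $z$ with $\phi\in U_z\subseteq\{f>t\}$. For an integer $n\ge1$, set

$$x=t\wedge(b+nz).$$

On $U_z$ we have $\hat x\le t<f$, and outside $U_z$ we have $\hat x\le b\le f$. So $x\in L_f$. For large $n$ we also have $\phi(x)=t$. This proves (5).

Now let $D=\{x+y:x\in L_f,\ y\in L_{-f}\}$. It is directed, being a sum of two directed sets. By (5) for $f$ and $-f$, every character has supremum $0$ on $D$. For rational $\varepsilon>0$, the Lemma with $c=-\varepsilon$ therefore gives $x\in L_f$ and $y\in L_{-f}$ with $x+y\ge-\varepsilon$. Then

$$f-\varepsilon\ \le\ -\hat y-\varepsilon\ \le\ \hat x\ \le\ f,$$

so $\|f-\hat x\|\le\varepsilon$.

**The Banach case.** By (a), $\|\hat x-\hat y\|=r(x-y)$. If $F$ is Banach, $\Theta$ is thus an injective isometry. Its image is complete, hence closed in $C(S)$. By (c), the image is all of $C(S)$. ∎

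**Remark.** The supplementary statements in [L] follow at once.

* By (a) and (b), every $x$ has a character with $|\phi(x)|=r(x)$.
* In the Banach case, [L] defines real multiples as limits of rational ones. Since $\Theta$ is $\mathbb Q$-linear and continuous, it is $\mathbb R$-linear.
* Completeness was used only in the last paragraph of the proof. So whenever $r$ vanishes only at $0$, the map $\Theta$ is injective, has dense range, and is continuous for every norm dominating $r$. This includes the proposition on $F$-norms that follows Theorem 5 in [L].
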